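\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\ve}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\hcap}{\operatorname{hcap}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A priori estimates for periodic matrix potentials\\ with spectrum of arbitrary multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study Schr\"odinger operators and canonical systems on the line with a self-adjoint periodic $N\times N$ potential $V$. Let $G$ be the $\ell^2$ norm of the gap lengths of the spectrum of maximal multiplicity. Korotyaev estimated $\|V\|$ by $G$ under the hypothesis that the whole spectrum has maximal multiplicity. We remove this hypothesis and prove the following: 1) for canonical systems his estimate $\|V\|\le C\sqrt N\,G(1+G)$ holds for every potential, 2) for every Schr\"odinger operator whose spectrum starts at $0$ we have $\|V\|\le CNG(1+G)^{1/3}$ and $G\le CN\|V\|(1+N\|V\|)^{1/3}$, 3) in 2) the leading factor $N$ is optimal up to $\sqrt{\log N}$ in the first estimate, and optimal in the second. In particular, for Schr\"odinger operators the factor $\sqrt N$, which suffices under the hypothesis, does not suffice in general.
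\end{abstract}

\section{Introduction}

A scalar periodic potential is controlled by the gaps in its spectrum. Consider the Hill operator $-y''+Vy$ with a real 1-periodic $V\in L^2(0,1)$, and let $G_0$ be the $\ell^2$ norm of the sequence of its gap lengths. Korotyaev \cite{K1} obtained two-sided estimates between $G_0$ and the norm of $V$, the harder one being
$$
\Big\|V-\int_0^1V\,dt\Big\|\le 2G_0(1+G_0)^{1/3}.
$$
His tool is the quasimomentum of Marchenko and Ostrovskii \cite{MO}, a conformal mapping onto a half-plane with vertical slits at the points $\pi n$.

For matrix potentials no such estimate is possible: the potential $\operatorname{diag}(0,a)$, $a>0$, produces no gaps at all. Even nonconstant potentials often produce only finitely many, see \cite{CK}, \cite{V}. The matrix Borg theorem \cite{D}, \cite{CGHL} shows what should be measured instead. It says that $V=0$ if the spectrum is $[0,\infty)$ \emph{and has maximal multiplicity}. The averaged quasimomentum and its trace formulae were constructed by Chelkak and Korotyaev \cite{CK} for real potentials, and by Korotyaev \cite{K2} for general monodromy matrices; see also \cite{K3}. The estimates of $V$ in \cite{K2} assume that the whole spectrum has maximal multiplicity, and we know of no later work that removes this assumption. It is very restrictive, since it forces all branches of the Lyapunov function to coincide (see the remark in Sect.~4). For quantitative Borg theorems for scalar Jacobi matrices see \cite{Go}.

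Our goal is to estimate an arbitrary self-adjoint periodic potential by the gaps in the spectrum of maximal multiplicity, and to determine how the estimates depend on the size of the matrices. Throughout, $C,c$ are positive absolute constants, $z=x+iy$, and
$$
\|V\|^2=\int_0^1\Tr V^2(t)\,dt<\infty,\qquad V(t+1)=V(t)=V(t)^*.
$$
A \emph{gap} of a closed set is a component of its complement. We begin with a result on entire functions. It will be applied to the mean of the branches of the Lyapunov function.

\begin{theorem}\label{T1}
There is an absolute constant $\varkappa\in(0,1]$ with the following property. Let $E\subset\R$ be a closed set with gaps $g$, and let
$$
\delta^2=\sum_g|g|^2<\infty,\qquad \beta=\sum_{|g|>\varkappa}|g|.
$$
Let $F$ be a real entire function of exponential type at most $1$, bounded on $\R$, such that $|F|\le1$ on $E$ and
\begin{equation}\label{asF}
\Re F(iy)=\Big(1+\frac{Q+o(1)}y\Big)\cosh y\qquad\text{as } y\to+\infty .
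\end{equation}
Then $Q\le C(\delta+\beta)^2$.
\end{theorem}

\noindent{\bf 1. The Schr\"odinger operator.}
Let $\cS y=-y''+Vy$ act in $L^2(\R)^N$. As in \cite{K2}, we add a constant to $V$ so that $\inf\sigma(\cS)=0$. Let $M(z)$ be the $2N\times2N$ monodromy matrix of the equation $-f''+Vf=z^2f$. Its eigenvalues are the multipliers. Put
$$
\Sigma=\{z^2:\ \text{all multipliers of } M(z) \text{ have modulus } 1\}\subset[0,\infty).
$$
Up to a discrete set, $\Sigma$ is the spectrum of multiplicity $2N$; it corresponds to the set $\sigma_{(N)}$ of \cite{K2}. Define
$$
G^2=\sum_\gamma|\gamma|^2,\qquad\text{where $\gamma$ runs over the components of } [0,\infty)\setminus\Sigma .
$$
Each gap of $\sigma(\cS)$ in $[0,\infty)$ lies in some $\gamma$. Hence the norm $G_0$ of these ordinary gaps satisfies $G_0\le G$, with equality if $\Sigma=\sigma(\cS)$. Theorem 1.5 of \cite{K2} gives $G_0^2\le2\|V\|^2/N$ and
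\begin{equation}\label{old}
\|V\|\le C\sqrt N\,G(1+G^{1/3})\qquad\text{if}\quad \Sigma=\sigma(\cS).
\end{equation}
(The factor $\sqrt N$ is not written there, but the potentials $V=vI_N$ show that it is needed.) The following is our main result.

\begin{theorem}\label{T2}
For every $N\ge1$ and every $V$ with $\inf\sigma(\cS)=0$,
\begin{gather}
\|V\|\le C\,N\,G\,(1+G)^{1/3},\label{main}\\
G\le C\,N\|V\|\,(1+N\|V\|)^{1/3},\label{rev}\\
\frac1N\int_0^1\Tr V(t)\,dt\le C\,G\,(1+G)^{1/3}.\label{mean}
\end{gather}
\end{theorem}

One would like to keep the factor $\sqrt N$ of \eqref{old} in \eqref{main}. This is impossible, even for small potentials.

\begin{theorem}\label{T3}
Let $N\ge2$. Each of the following inequalities holds for some nonzero potentials of arbitrarily small norm with $\inf\sigma(\cS)=0$:
$$
{\rm i)}\quad \|V\|\ge\frac{cN}{\sqrt{\log N}}\,G,\qquad\qquad{\rm ii)}\quad G\ge cN\|V\| .
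$$
\end{theorem}

\noindent{\bf Remark.} 1) Thus the least constant that can replace $CN$ in \eqref{main} lies between $cN/\sqrt{\log N}$ and $CN$. We have not been able to close this logarithmic gap.

\noindent 2) The leading factor $N$ in \eqref{rev} cannot be reduced. For fixed $N$, the powers of $G$ and $\|V\|$ in \eqref{main}, \eqref{rev} are those of the scalar estimates.

\noindent 3) The case $G=0$ of \eqref{main} is the matrix Borg theorem.

\medskip
\noindent{\bf 2. The periodic canonical systems.}
Let $\cK$ act in $L^2(\R)^N$ by
$$
\cK y=-iJy'+Vy,\qquad J=I_{N_1}\oplus(-I_{N_2}),\qquad V=\begin{pmatrix}0&v\\v^*&0\end{pmatrix},\qquad N=N_1+N_2,
$$
where $N_1,N_2\ge1$. Now $M(z)$ is the $N\times N$ monodromy matrix of $\cK f=zf$, the set $\Sigma\subset\R$ consists of those $z$ for which all multipliers have modulus $1$, and $G$ is the $\ell^2$ norm of the lengths of the gaps of $\Sigma$. Here nothing is lost by dropping the hypothesis.

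\begin{theorem}\label{T4}
For all $N_1,N_2$ and every potential $V$,
\begin{equation}\label{dirac}
\|V\|\le C\sqrt N\,G(1+G).
\end{equation}
Moreover, $G\le CN\|V\|(1+N\|V\|)$.
\end{theorem}

\noindent{\bf Remark.} 1) Theorem 1.6 of \cite{K2} gives \eqref{dirac} when $\Sigma=\sigma(\cK)$. Direct sums of copies of one $2\times2$ system show that $\sqrt N$ is optimal. We make no claim of optimality for the second estimate.

\noindent 2) The scheme of combining trace formulae with estimates of slit heights is Korotyaev's \cite{K1}, \cite{K2}. The difficulty here is that the image of the averaged quasimomentum is not a half-plane with periodically placed slits. We show that it nevertheless omits one slit for each gap of $\Sigma$, and that these slits are separated.

\noindent 3) The proof of Theorem \ref{T1} uses the classical link between Chebyshev extremal problems and slit domains, see \cite{SY}, \cite{EY}, \cite{CSZ}.

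\medskip
The paper is organized as follows. Sect.~2 contains two lemmas on the Lyapunov exponent. In Sect.~3 we estimate the slits omitted by a conformal mapping and prove Theorem \ref{T1}. Theorems \ref{T2}--\ref{T4} are proved in Sect.~4. The matrices needed for Theorem \ref{T3} are constructed in the Appendix.

\section{The Lyapunov exponent}

Let $d$ be the size of $M$, so that $d=2N$ for $\cS$ and $d=N$ for $\cK$. Let $\tau_1(z),\dots,\tau_d(z)$ be the multipliers and $\Delta_j=\frac12(\tau_j+\tau_j^{-1})$ the branches of the Lyapunov function. Set
$$
q(z)=\frac1d\sum_{j=1}^d\big|\log|\tau_j(z)|\big|,\qquad F(z)=\frac1d\sum_{j=1}^d\Delta_j(z),\qquad Q_n=\frac1\pi\int_\R x^nq(x)\,dx,
$$
and $E=\{x\in\R:q(x)=0\}$. Thus $\Sigma=E$ for $\cK$, and $\Sigma=\{x^2:x\in E\}$ for $\cS$. We use the following results of \cite{K2} (Theorems 1.3, 1.5, 1.6, Proposition 2.1, Sect.~3 and Lemmas 4.1--4.3 there).

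\smallskip
\noindent{\bf (A)} If $\tau$ is a multiplier at $z$, then $1/\bar\tau$ is a multiplier at $\bar z$. For $z\notin\R$ no multiplier has modulus $1$.

\noindent{\bf (B)} The function $q$ is continuous and subharmonic in $\C$, and $q\le\sqrt{2Q_0}$ on $\R$. The averaged quasimomentum
$$
k(z)=p(z)+iq(z)=z+\frac1\pi\int_\R\frac{q(t)\,dt}{t-z}
$$
is continuous in $\overline{\C}_+$ and maps $\C_+$ conformally onto a domain of the form $\{p+iq:q>h(p)\}$. The Riesz measure of $q$ is the measure $dp/\pi$ on $\R$.

\noindent{\bf (C)} For $\cK$ we have $Q_0=\|V\|^2/(2N)$. For $\cS$ we have $\det M=1$, $k(-\bar z)=-\overline{k(z)}$,
\begin{equation}\label{trace}
Q_0=\frac1{2N}\int_0^1\Tr V\,dt,\qquad Q_2=\frac{\|V\|^2}{8N},\qquad k(z)=z-\frac{Q_0}z-\frac{Q_2+o(1)}{z^3},
\end{equation}
the last relation as $z\to\infty$ in any sector $y>r|x|$, $r>0$. In particular, $Q_0^2\le2Q_2$.

\noindent{\bf (D)} The function $F$ is real entire, of exponential type at most $1$, bounded on $\R$, and satisfies \eqref{asF} with $Q=Q_0$. Clearly $|F|\le1$ on $E$.

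\smallskip
Below $g$ runs over the gaps of $E$, and $r_g=\sup_{x\in g}|x|$. For $\cS$ each $\gamma$ is the image under $x\mapsto x^2$ of one symmetric gap $g$, or of two opposite ones. This gives
\begin{equation}\label{gG}
\tfrac12G^2\le\sum_gr_g^2|g|^2\le4G^2 .
\end{equation}

The first lemma says that $q$ cannot be positive but small on a large set. Its use of a Herglotz function is in the spirit of Kotani theory \cite{KS}.

\begin{lemma}\label{L1}
For both $\cS$ and $\cK$, and for every bounded interval $I\subset\R$,
$$
\int_{I\setminus E}\frac{dx}{q(x)}\le2d^3\max(1,|I|).
$$
\end{lemma}

\begin{proof}
We first show that every multiplier $\tau$ at $z\in\C_+$ satisfies $|\log|\tau||\ge y$. Let $|\tau|=e^{-\eta}$. Write a solution with $f(t+1)=\tau f(t)$ as $f=e^{-\eta t}\phi$, where $\phi$ has norm $1$ in $L^2(0,1)$. Then $\phi$ satisfies a self-adjoint quasi-periodic boundary condition. For $\cK$ the equation gives $y=\eta(J\phi,\phi)$, so $|\eta|\ge y$. For $\cS$ it gives
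$$
z^2=a-\eta^2+2i\eta b,\qquad a=(\phi',\phi')+(V\phi,\phi),\qquad b=(-i\phi',\phi)\in\R .
$$
Since $\cS\ge0$, all quasi-periodic problems are nonnegative. Testing on $e^{ist}\phi$ gives $a+2sb+s^2\ge0$ for all real $s$, so $a\ge b^2$. Thus $xy=\eta b$ and $x^2-y^2\ge b^2-\eta^2$. If $|\eta|<y$, the first relation gives $|x|\le|b|$, which contradicts the second.

For $z\in\C_+$ put
$$
\Theta(z)=\sum_{|\tau_j|<1<|\tau_l|}\frac{1+\tau_j/\tau_l}{1-\tau_j/\tau_l}.
$$
By (A) the two groups of multipliers do not meet in $\C_+$. The sum is symmetric in each group, so $\Theta$ is analytic. It has at most $d^2/4$ terms, each with real part between $0$ and $\coth y$.

Let $x\in\R\setminus E$. By (A), $M(x)$ has multipliers $\tau$ and $1/\bar\tau$ with $|\tau|=e^{-\eta}<1$, and $2\eta\le d\,q(x)$. Keeping only the term that corresponds to this pair, we get
$$
\liminf_{y\downarrow0}\Re\Theta(x+iy)\ge\coth\eta\ge\frac2{d\,q(x)} .
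$$
A nonnegative harmonic function dominates the Poisson integral of its boundary values. For $x_0\in I$ and $y=\max(1,|I|)$ this yields
$$
\frac{d^2}4\coth1\ge\Re\Theta(x_0+iy)\ge\frac1{2\pi y}\int_{I\setminus E}\frac{2\,dx}{d\,q(x)} .
$$
It remains to note that $\frac\pi4\coth1<2$.
\end{proof}

The second lemma says that $q$ can fall to zero and rise again only if $p$ increases by a definite amount.

\begin{lemma}\label{L2}
Consider $\cS$. Let $x_1<x_2<x_3$, where $q(x_2)=0$ and $q(x_1),q(x_3)\ge s>0$. Then
$$
p(x_3)-p(x_1)\ge\frac{\min(1,s)}{5N}.
$$
\end{lemma}

\begin{proof}
Let $m=\lceil6/s\rceil\le7/\min(1,s)$ and $D_\theta(z)=\det(M(z)^m-e^{i\theta})$, where $\theta$ is uniformly distributed on $[0,2\pi]$. Since $\det M=1$, we have $\sum_j\log^+|\tau_j|=Nq$. Therefore
\begin{equation}\label{logD}
\log|D_\theta(z)|=Nm\,q(z)+\sum_{j=1}^{2N}\log|1-\rho_je^{\pm i\theta}|,\qquad |\rho_j|\le1,
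\end{equation}
where $\rho_j$ and the signs do not depend on $\theta$. Each term of the sum has mean zero and is at most $\log2$. By Markov's inequality the sum is at least $-6N\log2$ with probability at least $3/4$. Since $ms\ge6>8\log2$, with probability at least $1/2$ we have
$$
\min\big(\log|D_\theta(x_1)|,\ \log|D_\theta(x_3)|\big)>2N\log2\ge\log|D_\theta(x_2)| .
$$
The function $D_\theta$ has exponential type and, by (A), only real zeros. By Hadamard's factorization, $\log|D_\theta|$ is concave on every real interval free of zeros. Hence $D_\theta$ has a zero in $(x_1,x_3)$ with probability at least $1/2$.

By \eqref{logD} the mean of $\log|D_\theta|$ is $Nmq$. Comparing Riesz measures, we see that the mean number of zeros in $(x_1,x_3)$ equals $Nm(p(x_3)-p(x_1))/\pi$. So $p(x_3)-p(x_1)\ge\pi/(2Nm)$, and the lemma follows from $\pi/14>1/5$.
\end{proof}

\section{The conformal mappings}

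A \emph{hull} is a bounded, relatively closed set $\mathcal A\subset\C_+$ with simply connected complement in $\C_+$. Its half-plane capacity is defined by the expansion $\varphi(w)=w+(\hcap\mathcal A)/w+O(w^{-2})$ at infinity of the normalized conformal mapping $\varphi:\C_+\setminus\mathcal A\to\C_+$. Let $\mathbb D(w)$ be the open disc with centre $w$ and radius $\Im w$. We need the following result of \cite{LLN}.

\medskip
\noindent{\bf Theorem (Lalley, Lawler, Narayanan).} {\it For every hull $\mathcal A$, the area of $\bigcup_{w\in\mathcal A}\mathbb D(w)$ is at most $C\hcap\mathcal A$.}

\begin{lemma}\label{L3}
Let $f:\C_+\to\C_+$ be analytic and
$$
f(iy)=i\sigma y+a+\frac{ib+o(1)}y\quad\text{as } y\to\infty,\qquad 0<\sigma\le1,\quad a,b\in\R .
$$
i) If $f$ omits a hull $\mathcal A$, then the area of $\bigcup_{w\in\mathcal A}\mathbb D(w)$ is at most $Cb$.

\noindent ii) Let $f$ omit the vertical slits $(p_n,p_n+ih_n]$, $h_n>0$, where for some $\nu\ge1$
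\begin{equation}\label{sep}
|p_n-p_l|\ge\frac{\min(1,h_n,h_l)}{5\nu}\qquad\text{for all } n\ne l .
\end{equation}
Then, with an absolute constant $C_1\ge1$,
$$
\sup_nh_n^2\le C_1b,\qquad\sum_nh_n\min(1,h_n)\le C_1\nu b .
$$
\end{lemma}

\begin{proof}
i) The function $\varphi\circ f$ maps $\C_+$ into $\C_+$ and has angular derivative $\sigma$ at infinity. Hence
$$
\sigma y\le\Im\varphi(f(iy))=\sigma y+\frac{b-\sigma^{-1}\hcap\mathcal A+o(1)}y .
$$
Thus $\hcap\mathcal A\le\sigma b\le b$, and the theorem above applies.

ii) We may assume that there are finitely many slits, so that they form a hull. The first estimate follows at once from i). For the second, define the rectangles
\begin{equation}\label{rect}
R_n=\{p+iq:\ |p-p_n|<w_n,\ h_n/2<q<h_n\},\qquad w_n=\frac{\min(1,h_n)}{15\nu}.
\end{equation}
They are pairwise disjoint. Indeed, if $R_n$ meets $R_l$ and $h_n\le h_l$, then $h_l<2h_n$. So $|p_n-p_l|<w_n+w_l\le3w_n$, contrary to \eqref{sep}. The rectangle $R_n$ has area $w_nh_n$ and lies within distance $0.51h_n$ of $p_n+ih_n$, hence in $\mathbb D(p_n+ih_n)$. Now use i).
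\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T1}]
Put $\varkappa=1/C_1$ and $K=\max(1,\sup_\R|F|)$. Consider all real entire functions $f$ of exponential type at most $1$ such that $|f|\le K$ on $\R$ and $|f|\le1$ on $E$. They satisfy $|f(z)|\le Ke^{|y|}$ and form a compact family, which contains $F$. Fix a large $y_0$, so that $\Re F(iy_0)>K$, and let $f$ maximize $\Re f(iy_0)$ in this family. The type $\sigma$ of $f$ is positive, since $K<|f(iy_0)|\le Ke^{\sigma y_0}$.

We claim that there is no real monic quadratic polynomial $P$ which divides $f$ and is such that $|f|<1$ on the compact set $Z=\{x\in\R:P(x)\le0\}$. Suppose that there is. At $iy_0$ the polynomials $1$, $z^2$, $(z\pm y_0)^2$ take the values $1$, $-y_0^2$, $\pm2iy_0^2$. So one of them, say $R$, satisfies $\Re(fR/P)(iy_0)<0$. Put $f_\ve=f-\ve fR/P$. Choose a bounded open set $O\subset\R$ containing $Z$ with $\sup_O|f|<1$. On $\R\setminus O$ the ratio $R/P$ is bounded and nonnegative, so $|f_\ve|\le|f|$ there for small $\ve>0$. On $O$ we have $|f_\ve|\le1$ for small $\ve$. Thus $f_\ve$ belongs to the family and $\Re f_\ve(iy_0)>\Re f(iy_0)$, a contradiction.

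By the claim, all zeros of $f$ are real and simple, and $|f|$ reaches the value $1$ between any two consecutive zeros. By Levinson's theorem \cite{Ko}, the zeros have density $\sigma/\pi$ on each half-axis. So $f$ is a Laguerre--P\'olya function with a two-sided infinite sequence of critical values, all of modulus at least $1$. Such a function has the Marchenko--Ostrovskii representation (\cite{MO}; \cite[Sect.~2]{EY})
$$
f=\cos k_*,\qquad k_*:\C_+\to\C_+\setminus\bigcup_{n\in\Z}(\pi n,\pi n+ih_n]\quad\text{conformal and onto},
$$
where the numbers $\cosh h_n$ are the moduli of the critical values.

Let $q_*=\Im k_*$. On $\R$ the function $q_*$ vanishes outside the disjoint intervals $g_n^*$ on which $|f|>1$. On $g_n^*$ we have $\cosh q_*=|f|$ and $\max q_*=h_n$. Each $g_n^*$ lies in a gap of $E$, so
$$
\sum_n|g_n^*|^2\le\delta^2,\qquad\sum_{|g_n^*|>\varkappa}|g_n^*|\le\beta .
$$
Bernstein's inequality $|f''|\le K$ gives $\cosh h_n\le1+K|g_n^*|^2/8$, hence $h_n\le\sqrt K|g_n^*|/2$. Therefore $b=\frac1\pi\int_\R q_*\,dx$ is finite, and the Herglotz representation reads
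\begin{equation}\label{kstar}
k_*(z)=\sigma z+a+\frac1\pi\int_\R\frac{q_*(t)\,dt}{t-z},\qquad a\in\R .
\end{equation}
So Lemma \ref{L3} ii) applies to $k_*$ with $\nu=1$. In the inequality $\pi b\le\sum h_n|g_n^*|$ we separate the terms with $h_n\le1$, those with $h_n>1$ and $|g_n^*|\le\varkappa$, and the rest. This gives
$$
\pi b\le\sqrt{C_1b}\;\delta+\varkappa C_1b+\sqrt{C_1b}\;\beta .
$$
Hence $b\le b_0:=C_1(\delta+\beta)^2$, a bound that depends neither on $K$ nor on $y_0$. By \eqref{kstar},
$$
\Re F(iy_0)\le|f(iy_0)|\le\cosh q_*(iy_0)\le\cosh(y_0+b_0/y_0).
$$
Letting $y_0\to\infty$ and using \eqref{asF}, we obtain $Q\le b_0$.
\end{proof}

For the Schr\"odinger operator we also need a weighted estimate of the slits.

\begin{lemma}\label{L4}
Consider $\cS$. Choose any point $x_g$ in each gap $g$ of $E$, and let $h_g=q(x_g)$. Then
$$
\sum_gx_g^2\,h_g\min(1,h_g)\le CNQ_2 .
$$
\end{lemma}

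\begin{proof}
It suffices to treat finitely many gaps. Let $k_g=k(x_g)=p_g+ih_g$. This point is not in $k(\C_+)$, so by (B) the mapping $k$ omits the slit $(p_g,k_g]$. Between any two of the points $x_g$ there is a point of $E$. Thus Lemma \ref{L2} gives \eqref{sep} with $\nu=N$, and Lemma \ref{L3} ii) gives
\begin{equation}\label{unw}
\sum_gh_g\min(1,h_g)\le CNQ_0 .
\end{equation}

Consider first the gaps with $p_g\ge2h_g$. The mapping $k$ is injective and symmetric in the imaginary axis, so it sends the open first quadrant into itself. Hence $f(\lambda)=k(\sqrt\lambda)^2$ maps $\C_+$ into $\C_+$, and it omits the hull formed by the images of these slits under $w\mapsto w^2$. By \eqref{trace},
$$
f(iy)=iy-2Q_0+\frac{i(2Q_2-Q_0^2)+o(1)}y .
$$
Let $R_g$ be the rectangles \eqref{rect}, of area $w_gh_g$. For $w\in R_g$ we have $|w|\ge p_g/2$ and
$$
|w^2-k_g^2|\le0.51h_g(2|k_g|+0.51h_g)<2p_gh_g=\Im k_g^2 .
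$$
So the image of $R_g$ under $w\mapsto w^2$ lies in $\mathbb D(k_g^2)$ and has area at least $p_g^2w_gh_g$. These images are disjoint. By Lemma \ref{L3} i), the sum of $p_g^2h_g\min(1,h_g)$ over the gaps considered is at most $CNQ_2$.

The gaps with $p_g\le-2h_g$ are treated symmetrically. For the remaining ones $p_g^2\le4h_g^2\le8Q_0$, and we use \eqref{unw} and $Q_0^2\le2Q_2$. Altogether,
\begin{equation}\label{wp}
\sum_gp_g^2\,h_g\min(1,h_g)\le CNQ_2 .
\end{equation}

Finally we compare $x_g$ with $p_g$. The function $p(x)-x$ is the Hilbert transform of $q$, so
$$
\int_\R(p(x)-x)^2dx=\int_\R q^2dx\le\pi Q_0\sqrt{2Q_0}.
$$
Since $p$ is nondecreasing, the left side is at least $|p_g-x_g|^3/3$. Hence $|p_g-x_g|\le3\sqrt{Q_0}$ and $x_g^2\le2p_g^2+18Q_0$. The lemma follows from \eqref{unw}, \eqref{wp} and $Q_0^2\le2Q_2$.
\end{proof}

\section{Proof of Theorems \ref{T2}--\ref{T4}}

Lemma \ref{L1} and the Cauchy--Schwarz inequality give, for every bounded interval $I$ contained in a gap of $E$,
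\begin{equation}\label{CS}
|I|\min(1,|I|)\le2d^3\int_Iq\,dx .
\end{equation}
As $q$ is integrable, all gaps are bounded.

\medskip
\noindent{\bf 1. The canonical systems.}

\begin{proof}[\bf Proof of Theorem \ref{T4}]
By \eqref{CS} and (C), $\sum_g|g|\min(1,|g|)\le CN^2\|V\|^2$. In particular $|g|\le1+CN^2\|V\|^2$ for each $g$, and the second estimate follows. Now apply Theorem \ref{T1} to the function $F$ of (D). Here $\delta=G$ and $\beta\le G^2/\varkappa$, so $\|V\|^2/(2N)=Q_0\le CG^2(1+G)^2$.
\end{proof}

\noindent{\bf 2. The Schr\"odinger operator.}

\begin{proof}[\bf Proof of Theorem \ref{T2}]
We start with \eqref{rev}. Let $I$ be the quarter of a gap $g$ adjacent to an endpoint of modulus $r_g$. Since $|g|\le2r_g$, we have $|x|\ge r_g/2$ on $I$. Summing \eqref{CS} over the gaps, we get
$$
\sum_gr_g^2|g|\min(1,|g|)\le CN^3Q_2\le CN^2\|V\|^2 .
$$
If $|g|\ge1$, then $|g|^3\le4r_g^2|g|\le CN^2\|V\|^2$. Thus $\max(1,|g|)\le C(1+N\|V\|)^{2/3}$ for all $g$, and \eqref{gG} gives \eqref{rev}. In particular, $G<\infty$. If $G=0$, then $Q_2=0$ and $V=0$, so we assume $G>0$.

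To prove \eqref{mean} we estimate $\delta$ and $\beta$ of Theorem \ref{T1}. The gaps with $r_g\le\sqrt G$ have total length at most $2\sqrt G$. Using \eqref{gG} for the other gaps, we get $\delta^2\le4G+4G$. The integral of $x^2$ over a set of measure $\beta$ is at least $\beta^3/12$, so
$$
\frac{\beta^3}{12}\le\sum_{|g|>\varkappa}r_g^2|g|\le\frac{4G^2}\varkappa .
$$
Theorem \ref{T1} and (D) yield $Q_0\le C(G+G^{4/3})$, which is \eqref{mean}.

To prove \eqref{main}, let $x_g\in g$ maximize $|x|q(x)$ on $g$, and let $h_g=q(x_g)$. By (B) and \eqref{mean}, $\max(1,h_g)\le C(1+G)^{2/3}$. Using \eqref{gG} and Lemma \ref{L4}, we obtain
$$
\pi Q_2\le\sum_gr_g|g|\,|x_g|h_g\le2G\Big(\sum_gx_g^2h_g^2\Big)^{1/2}\le CG\big(N(1+G)^{2/3}Q_2\big)^{1/2}.
$$
Hence $\|V\|^2=8NQ_2\le CN^2G^2(1+G)^{2/3}$.
\end{proof}

\noindent{\bf Remark.} Suppose that $\Sigma=\sigma(\cS)$. Then no multiplier has modulus $1$ outside $E$, so the function
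$$
u=\max_j\big|\log|\tau_j|\big|-\min_j\big|\log|\tau_j|\big|
$$
is subharmonic in $\C\setminus E$. It is continuous, vanishes on $E$, and tends to $0$ at infinity by \cite[Theorem 3.1]{K2}. Hence $u=0$, and in $\C_+$ every branch $\tau_j$ is a constant multiple of $e^{\pm ik}$. The constant is $1$, because $\Delta_j(iy)/\cosh y\to1$. So all $\Delta_j$ equal $\cos k$, and $p\in\pi\Z$ on the gaps. We may then take $\nu=1$ in the proof of Lemma \ref{L4}, and the argument above gives \eqref{old}.

\medskip
\noindent{\bf 3. Optimality.}
We reduce Theorem \ref{T3} to a problem about matrices. Let $|A|$ be the operator norm and $\|A\|_2$ the Hilbert--Schmidt norm. For $N\times N$ matrices $A=A^*$ and $B$ put
\begin{equation}\label{H}
H(\xi)=\begin{pmatrix}A+\xi&B\\B^*&A-\xi\end{pmatrix}.
\end{equation}
For real $\xi,\mu$ let $\mathcal N(\xi,\mu)$ be the number of eigenvalues of $H(\xi)$ below $\mu$. We call $\mu$ \emph{admissible} if there are $\xi_0<\dots<\xi_r$ such that $\mu$ is not an eigenvalue of any $H(\xi_i)$ and
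$$
\sum_{i=1}^r|\mathcal N(\xi_i,\mu)-\mathcal N(\xi_{i-1},\mu)|\ge2N .
$$
Fix $m\ge1$ and set
$$
U(t)=A+\sum_{n=1}^m\big(Be^{2\pi int}+B^*e^{-2\pi int}\big),\qquad K=1+\max_t|U(t)| .
$$
Let $\lambda_\ve$ be the bottom of the spectrum of $-d^2/dt^2+\ve U$, where $\ve>0$. Let $\Gamma_\ve$ be the set of $\lambda\ge\lambda_\ve$ at which this operator has a multiplier off the unit circle. The potential $V_\ve=\ve U-\lambda_\ve$ is normalized, and its quantity $G$ is the $\ell^2$ norm of the lengths of the components of $\Gamma_\ve$. In the next lemma $\ve\to0$, and the implied constants may depend on $A,B,m$ but not on $n$.

\begin{lemma}\label{L5}
i) We have $|\lambda_\ve|\le\ve|A|+O(\ve^2)$. The set $\Gamma_\ve$ lies in the union of the disjoint intervals
$$
I_0=[\lambda_\ve,\ve|A|],\qquad I_n=[\pi^2n^2-K\ve,\ \pi^2n^2+K\ve],\quad n\ge1 .
$$
For $n>m$ the measure of $\Gamma_\ve\cap I_n$ is $O(\ve^2/n)$.

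\noindent ii) If $\mu$ is admissible and $1\le n\le m$, then $\pi^2n^2+\ve\mu\notin\Gamma_\ve$ for small $\ve$.

\noindent iii) Suppose that $\det(H(\xi)-\mu)$ has a nonreal zero $\xi$ for every $\mu$ in a compact interval $I$. If $1\le n\le m$, then $\pi^2n^2+\ve I\subset\Gamma_\ve$ for small $\ve$.
\end{lemma}

\begin{proof}
Let $\lambda_1(\theta)\le\lambda_2(\theta)\le\dots$ be the eigenvalues of $(-i\,d/dt+\theta)^2+\ve U$ on 1-periodic functions. Given $\lambda$, count those below $\lambda$ at points $\theta_0<\dots<\theta_r\le\theta_0+2\pi$ where $\lambda$ is not an eigenvalue. If the counts have total variation at least $2N$, then $\lambda\notin\Gamma_\ve$. Indeed, by continuity there are then at least $2N$ pairs $(j,\theta)$ with $\lambda_j(\theta)=\lambda$ and $\theta_0<\theta<\theta_r$. For each $\theta$ the number of such pairs is the geometric multiplicity of the multiplier $e^{i\theta}$.

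Write $U=A+W'$ with $W=W^*$ bounded and periodic. Then $\ve|(W'f,f)|\le\|f'\|^2+O(\ve^2)\|f\|^2$, so $\lambda_\ve\ge-\ve|A|-O(\ve^2)$. Constant test functions give $\lambda_\ve\le\lambda_N(0)\le\ve|A|$. Each $\lambda_j(\theta)$ is within $(K-1)\ve$ of its value for $\ve=0$. So for $\lambda>\lambda_\ve$ outside $\bigcup I_n$, the counts at $\theta=0$ and $\theta=\pm\pi$ differ by $N$. This proves the inclusion in i).

For ii) put $\theta=\pi n+\ve\xi/(2\pi n)$. At $\ve=0$ the eigenvalue $\pi^2n^2$ has the eigenspace $\C^N\oplus e^{-2\pi int}\C^N$. The compression to this space of the $\ve$-derivative of the operator is $H(\xi)$. By first order perturbation theory \cite{Ka}, the $2N$ eigenvalues near $\pi^2n^2$ are $\pi^2n^2+\ve\alpha+o(\ve)$, where $\alpha$ runs over the eigenvalues of $H(\xi)$. Taking $\xi=\xi_0,\dots,\xi_r$, we obtain ii).

Now let $z^2=\pi^2n^2+\ve\mu$ with $n\ge1$, $z>0$ and $\mu$ bounded, and let $J=I_N\oplus(-I_N)$. The substitution $f=e^{izt}a+e^{-izt}b$, $f'=iz(e^{izt}a-e^{-izt}b)$ turns $-f''+\ve Uf=z^2f$ into
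$$
\begin{pmatrix}a\\b\end{pmatrix}'=\frac\ve{2iz}\,J\begin{pmatrix}U&e^{-2izt}U\\e^{2izt}U&U\end{pmatrix}\begin{pmatrix}a\\b\end{pmatrix}.
$$
Since $z=\pi n+\ve\mu/(2\pi n)+O(\ve^2/n^3)$, one iteration shows that the monodromy matrix is similar to
\begin{equation}\label{mon}
(-1)^n\Big(I_{2N}+\frac{i\ve}{2\pi n}J(\mu-H_n)+O\big(\ve^2/n^2\big)\Big),
\end{equation}
where $H_n=H(0)$ for $n\le m$ and $H_n=A\oplus A$ for $n>m$. The eigenvalues of $J(\mu-H(0))$ are the zeros of $\det(H(\xi)-\mu)$. So \eqref{mon} and the compactness of $I$ give iii).

For $n>m$ the matrix $J(\mu-H_n)$ is self-adjoint, so \eqref{mon} is within $O(\ve^2/n^2)$ of a unitary matrix. Hence the function $q$ of the potential $V_\ve$ is $O(\ve^2/n^2)$ at $x=\sqrt{\lambda-\lambda_\ve}$ for all $\lambda\in I_n$. By Lemma \ref{L1}, those of these points $x$ where $q>0$ form a set of measure $O(\ve^2/n^2)$. Returning to the variable $\lambda$ completes the proof of i).
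\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T3}]
By Parseval's identity and Lemma \ref{L5} i),
\begin{equation}\label{norm}
2m\|B\|_2^2\le\ve^{-2}\|V_\ve\|^2\le2m\|B\|_2^2+4N|A|^2+o(1).
\end{equation}

i) Take $A,B$ from Lemma \ref{A1}. The numbers $\mu_j=\sqrt{j(j+2N)}$ satisfy
$$
(\mu_{j+1}-\mu_j)^2\le\frac{(2j+1+2N)^2}{\mu_{j+1}^2}\le\frac{8N}{j+1},\qquad 0\le j\le N-2 .
$$
So there is a finite set of admissible points which divides $[-K,K]$ into intervals whose squared lengths have sum at most $17N(1+\log N)$. By Lemma \ref{L5} i), ii),
$$
\ve^{-2}G^2\le17mN(1+\log N)+4|A|^2+o(1).
$$
Take $m\ge|A|^2$ and then $\ve$ small. Since $\|B\|_2^2\ge N^3/6$, \eqref{norm} gives $\|V_\ve\|^2\ge cN^2G^2/\log N$.

ii) For large $N$ take $A,B$ from Lemma \ref{A2}, with $L=\lfloor N/2\rfloor$. By Lemma \ref{L5} iii), $G^2\ge m\ve^2L^4/16$. By \eqref{norm}, $\|V_\ve\|^2\le3m\ve^2L^2$ for large $m$ and small $\ve$. Hence $G\ge L\|V_\ve\|/7$. For the finitely many remaining $N$, by \eqref{rev} and \eqref{main} every sufficiently small nonzero potential has the required property, after decreasing $c$.
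\end{proof}

\section{Appendix}

Both lemmas concern the matrices \eqref{H}. The first is the main point in Theorem \ref{T3} i): the matrix $B$ is large, and yet the admissible points are closely spaced.

\begin{lemma}\label{A1}
Let $N\ge2$ and $\mu_j=\sqrt{j(j+2N)}$. There are $A=A^*$ and $B$ with $\|B\|_2^2\ge N^3/6$ such that the closure of the set of admissible points contains $\pm\mu_0,\dots,\pm\mu_{N-1}$ and all $\mu$ with $|\mu|\ge\mu_{N-1}$.
\end{lemma}

\begin{proof}
In this proof, norms and inner products of functions are those of $L^2((-\frac\pi2,\frac\pi2),w\,dx)$, where $w=\cos^{2N}x$. Let
$$
\cT_j=\operatorname{span}\{e^{ilx}:\ l=-j,-j+2,\dots,j\},\qquad\dim\cT_j=j+1 .
$$
Identify $\cT_{N-1}$ unitarily with $\C^N$. On this space define
$$
T=-i\frac d{dx}=X+iY,\quad X=X^*,\quad Y=Y^*,\qquad (Pf)(x)=f(-x).
$$
The operator $P$ is a unitary involution and $PTP=-T$, so $PXP=-X$. Put $A=X$ and $B=YP$. Conjugating first by $I_N\oplus P$ and then by a constant unitary $2\times2$ matrix, we see that $H(\xi)$ is unitarily equivalent to
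$$
\begin{pmatrix}X+\xi&Y\\Y&-X-\xi\end{pmatrix}\qquad\text{and to}\qquad\begin{pmatrix}0&T^*+\xi\\T+\xi&0\end{pmatrix}.
$$
Its eigenvalues are therefore $\pm s_j(\xi)$, where $s_0(\xi)\le\dots\le s_{N-1}(\xi)$ are the singular values of $T+\xi$. Note that $\|(T+\xi)f\|=\|(e^{i\xi x}f)'\|$. We claim that
\begin{align}
s_j(\xi)&\ge\mu_j\quad\text{for all }\xi\in\R,\label{low}\\
s_j(\xi)&=\mu_j\quad\text{for }\xi=-(N-1-j),\ -(N-1-j)+2,\ \dots,\ N-1-j.\label{touch}
\end{align}

The normalized Gegenbauer polynomials $u_j=c_jC_j^{(N)}(\sin x)$ form an orthonormal basis and satisfy $-(wu_j')'=\mu_j^2wu_j$. For $f$ smooth on the closed interval, integration by parts gives $(f',u_j')=\mu_j^2(f,u_j)$. By Bessel's inequality,
$$
\|f'\|^2\ge\sum_j\mu_j^2|(f,u_j)|^2,
$$
with equality if $f$ is a polynomial in $\sin x$. The min-max principle now gives \eqref{low}.

For the values of $\xi$ in \eqref{touch} we have $\cT_j\subset e^{i\xi x}\cT_{N-1}$. So it suffices to show that $\|f'\|\le\mu_j\|f\|$ on $\cT_j$. Write $f=a+b\cos x$, where $a,b$ are polynomials in $\sin x$ of degrees at most $j$, $j-1$ and of the parities of $j$, $j-1$. One summand is even and the other is odd, so we may treat them separately. For $a$ the inequality follows from the equality case above. For $b\cos x$, integration by parts gives
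$$
\|(b\cos x)'\|^2=\int|b'|^2\cos^2x\;w\,dx+\int|b|^2(\cos^2x-2N\sin^2x)\,w\,dx .
$$
The equality case for the weight $\cos^{2N+2}x$ bounds the first integral by $(j-1)(j+1+2N)\|b\cos x\|^2$. The second is at most $\|b\cos x\|^2$. Since $(j-1)(j+1+2N)+1\le\mu_j^2$, this proves \eqref{touch}.

Fix $j\le N-1$. The polynomial $\det(H(\xi)-\mu_j)$ in $\xi$ is not identically zero. So by \eqref{low}, between any two neighbouring points of \eqref{touch} we can choose a point where $s_j>\mu_j$. Add two distant points $\pm\Xi$ where $s_0>\mu_j$. Let $\mu$ be slightly larger than $\mu_j$. Then $\mu$ is not an eigenvalue at any of these finitely many points. The number $\mathcal N(\xi,\mu)-N$ equals $0$ at $\pm\Xi$, is at least $j+1$ at the $N-j$ points of \eqref{touch}, and is at most $j$ at the $N-j-1$ intermediate points. Its variation is at least
$$
2(j+1)+2(N-j-1)=2N,
$$
so $\mu$ is admissible. If $\mu>\mu_{N-1}=s_{N-1}(0)$, then the three points $-\Xi,0,\Xi$ with large $\Xi$ show that $\mu$ is admissible. By the symmetry of the spectrum of $H(\xi)$, the point $-\mu$ is admissible whenever $\mu$ is.

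Finally, $T$ has the eigenvalues $-(N-1),-(N-3),\dots,N-1$. Using \eqref{low} at $\xi=0$, we get
$$
2\|B\|_2^2=2\Tr Y^2=\Tr T^*T-\Re\Tr T^2\ge\sum_{j=0}^{N-1}j(j+2N)-\frac{N(N^2-1)}3 .
$$
The right side equals $N(N-1)(N-\frac12)\ge N^3/3$.
\end{proof}

\begin{lemma}\label{A2}
Let $N$ be large and $L=\lfloor N/2\rfloor$. There are $A=A^*$ and $B$ with $\|B\|_2=L$ such that $\det(H(\xi)-\mu)$ has a nonreal zero $\xi$ for every $\mu$ in a compact interval of length $L^2/4$.
\end{lemma}

\begin{proof}
Let $A$ be diagonal with entries $1,2,\dots,L$, followed by $L/2,\,2L/2,\dots,L^2/2$, followed by $0$ if $N$ is odd. Let $B_{jl}=1$ for $j\le L<l\le2L$, and $B_{jl}=0$ otherwise. Since $B$ has rank one, for nonreal $\xi$ the equation $\det(H(\xi)-\mu)=0$ is equivalent to
$$
f_1(\mu-\xi)f_2(\mu+\xi)=1,\qquad f_1(u)=\sum_{j=1}^L\frac1{u-j},\qquad f_2(u)=\sum_{j=1}^L\frac1{u-jL/2}.
$$
Let $3L/4\le2\mu\le3L/4+L^2/2$. Choose $l\in\{1,\dots,L\}$ so that $x_0=2\mu-lL/2$ lies in $[L/4,3L/4]$. Define $\zeta$ by $\mu-\xi=x_0+\zeta$, so that $\mu+\xi=lL/2-\zeta$. Put $a=\log\frac{x_0}{L-x_0}$, so that $|a|\le\log3$, and let $\zeta$ range over the disc $|\zeta+a-i\pi|\le1$.

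With $\psi=\Gamma'/\Gamma$ we have $f_1(u)=\psi(u)-\psi(L+1-u)+\pi\cot\pi u$. Hence, as $L\to\infty$, uniformly in $\mu$ and $\zeta$,
$$
f_1(\mu-\xi)=a+\pi\cot\pi(x_0+\zeta)+o(1),\qquad f_2(\mu+\xi)=-\frac1\zeta+o(1).
$$
On the disc $\Im\zeta\ge\pi-1$, so $|\pi\cot\pi(x_0+\zeta)+i\pi|<10^{-3}$. Thus for large $L$ the function $f_1-1/f_2$ differs from $\zeta+a-i\pi$ by less than $1/2$. By Rouch\'e's theorem it has a zero in the disc, and at this zero $\Im\xi=-\Im\zeta\ne0$.
\end{proof}

\end{document}
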